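\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hn}{H}
\newcommand{\gr}{\operatorname{gr}_\hbar}
\newcommand{\fHom}{\mathcal{H}om}
\newcommand{\dR}{\mathrm{R}}
\newcommand{\Db}{\mathsf{D}^b_{\mathrm{coh}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lte}{\otimes^{\mathrm{L}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[thm]{Remark}
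\newtheorem{Notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Quantized Fourier-Mukai equivalences]{Quantized Fourier-Mukai equivalences:\\ a short proof of Petit's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Petit's theorem that the integral transform of a coherent DQ-kernel is fully faithful, or an equivalence, exactly when its reduction modulo $\hbar$ is. The proof needs neither compact generators nor the duality theorem for DQ-modules.
\end{abstract}

\maketitle

\section{Introduction}

When two varieties and a kernel on their product are deformed, one would like to read the properties of the deformed integral transform on the special fibre. For commutative deformations and families, criteria of this kind can be found in \cite{HMS}, \cite{HLS} and, recently, \cite{GL}. In the non-commutative direction, Toda \cite{Toda} treated first order deformations, Ben-Bassat, Block and Pantev \cite{BBP} complex tori, and Arinkin, Block and Pantev \cite{ABP} sheaf kernels over an Artinian base. For the DQ-modules of Kashiwara and Schapira \cite{KS} on smooth projective varieties, the question was settled by Petit \cite[Thm.~3.16]{Pet}: the transform $\Phi_\cK$ of a coherent DQ-kernel $\cK$ is fully faithful, or an equivalence, precisely when the commutative transform $\Phi_{\gr\cK}$ is. The theory was pursued in the language of $\infty$-categories in \cite{GP}.

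Petit's proof, the only one of the full statement that we know of, rests on two bodies of results. The duality theorem for DQ-modules \cite[Thm.~3.3.3]{KS} is used to construct an adjoint of $\Phi_\cK$. The passage from $\Phi_\cK$ to $\Phi_{\gr\cK}$ then uses the unbounded category of qcc modules \cite{dgaff}, the compact generators of Bondal and Van den Bergh, and the theorem of Ravenel and Neeman on thick subcategories.

We prove the same statement (Theorem \ref{thm:main}) without any of these. Write $\iota$ for the functor which regards an $\cO$-module as a DQ-module killed by $\hbar$. By adjunction, the action of $\Phi_\cK$ on morphisms $\cM\to\iota\cE$ is the action of $\Phi_{\gr\cK}$ on morphisms $\gr\cM\to\cE$. These morphisms suffice to test full faithfulness, by Nakayama's lemma on the quantized side and by Yoneda's lemma on the commutative side. Yoneda's lemma also carries essential surjectivity down to $\Phi_{\gr\cK}$. To lift essential surjectivity we need no adjoint of $\Phi_\cK$, only some functor whose composite with $\Phi_\cK$ is an equivalence. The naive dual of $\cK$ provides one: up to a shift, the composite is locally the twist by an algebra automorphism. The only deep fact about DQ-modules that we use is the finiteness theorem for convolution, which is already needed to define $\Phi_\cK$. As a by-product, both implications hold on compact complex manifolds (Remark \ref{rem:analytic}), where \cite{Pet} obtains one of them.

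The individual tools are not new. Commuting a transform with restriction to a fibre and with direct image from it is the usual starting point of fibrewise criteria, as in \cite{HLS} and \cite{Toda}, and Nakayama's lemma is the usual way to leave the special fibre, as in \cite{HMS} and \cite{Pet}. Convolution with the dual kernel goes back to Mukai and is applied to the quantized Poincar\'e bundle in \cite{BBP}. Lemma \ref{lem:diag} combines the classical test on skyscraper sheaves (see \cite[Cor.~5.23]{Huy}) with the bi-invertible modules of \cite[\S 2.4]{KS}; we prove what we need of both. Our contribution is to observe that Lemma \ref{lem:yoneda} can replace compact generation and that Lemma \ref{lem:diag} can replace quantized duality.

Section \ref{sec:recall} states the results we quote. Section \ref{sec:proof} contains four lemmas and the proof of the theorem. No result of \cite{Pet} or \cite{dgaff} is used.

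\section{Recollections on DQ-modules and kernels}\label{sec:recall}

\subsection{DQ-modules}

Set $\C^\hbar=\C[[\hbar]]$. Let $X$ be a smooth complex algebraic variety with a DQ-algebroid $\cA_X$ (see \cite[\S 2.3, \S 2.7]{KS}). Locally, $\cA_X$ is a sheaf of $\C^\hbar$-algebras which is $\hbar$-complete, has no $\hbar$-torsion and reduces to $\cO_X$ modulo $\hbar$. Globally, $\cA_X/\hbar\cA_X$ is equivalent to the algebroid of $\cO_X$. We fix such an equivalence, and use the induced ones on opposites and products. We write $X^a$ for $X$ with the opposite algebroid.

Let $\iota$ be the restriction of scalars along $\cA_X\to\cO_X$ and let $\gr=\cO_X\Lte_{\cA_X}(\cdot)$. If the terms of a complex $\cM$ have no $\hbar$-torsion, then $\gr\cM=\cM/\hbar\cM$. We write $(\cdot)^\vee$ for $\dR\fHom_{\cA_X}(\cdot,\cA_X)$, and also for its analogue over $\cO_X$. The following basic facts are in \cite[Thm.~1.2.5, \S 1.4, \S 2.3]{KS}.

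\begin{prop}\label{prop:basic}
\begin{enumerate}[(i)]
\item The functor $\gr:\Db(\cA_X)\to\Db(\cO_X)$ is left adjoint to $\iota:\Db(\cO_X)\to\Db(\cA_X)$. The unit $\eta$ fits into distinguished triangles
\begin{equation}\label{eq:triangle}
\iota\gr\cN[-1]\xrightarrow{\ \delta\ }\cN\xrightarrow{\ \hbar\ }\cN\xrightarrow{\ \eta\ }\iota\gr\cN .
\end{equation}
\item Coherent $\cA_X$-modules are $\hbar$-complete. If $\cM\in\Db(\cA_X)$ and $\Hn^j(\gr\cM)=0$, then $\Hn^j(\cM)=0$ and $\Hn^{j+1}(\cM)$ has no $\hbar$-torsion.
\item Every $\cM\in\Db(\cA_X)$ is locally isomorphic to a bounded complex of free modules of finite rank. In particular it has a bounded flat resolution, $\cM^\vee\in\Db(\cA_{X^a})$ and $\gr(\cM^\vee)\simeq(\gr\cM)^\vee$.
\end{enumerate}
\end{prop}

\subsection{Integral transforms}

From now on the $X_i$ are smooth complex projective varieties with DQ-algebroids $\cA_i$. We abbreviate $\cO_{X_i}$ to $\cO_i$ and $\cA_{X_i\times X_j^a}$ to $\cA_{ij^a}$. The projections of $X_1\times X_2$ are $p_1$ and $p_2$, and we leave $p_2^{-1}$ out of the notation. Kernels $\cK\in\Db(\cA_{12^a})$ and $\cP\in\Db(\cO_{X_1\times X_2})$ define the transforms
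\begin{equation*}
\Phi_\cK(\cM)=\dR p_{1\ast}(\cK\Lte_{\cA_2}\cM),\qquad
\Phi_\cP(\cE)=\dR p_{1\ast}(\cP\Lte_{\cO_2}\cE).
\end{equation*}

\begin{thm}[{\cite[Thm.~3.2.1, Prop.~3.2.4, Prop.~3.1.4]{KS}}]\label{thm:conv}
The convolution $\cK\circ\cK'$ of $\cK\in\Db(\cA_{12^a})$ and $\cK'\in\Db(\cA_{23^a})$ lies in $\Db(\cA_{13^a})$. Convolution of such kernels is associative and commutes with $\gr$. In particular,
\begin{equation*}
\Phi_{\cK\circ\cK'}\simeq\Phi_\cK\circ\Phi_{\cK'},\qquad
\Phi_{\gr(\cK\circ\cK')}\simeq\Phi_{\gr\cK}\circ\Phi_{\gr\cK'}.
\end{equation*}
\end{thm}

When $X_3$ is a point, the first assertion says that the $\C^\hbar$-linear triangulated functor $\Phi_\cK$ maps $\Db(\cA_2)$ to $\Db(\cA_1)$. When $X_1$ is a point as well, it applies to $\cM^\vee\circ\cN\simeq\RHom_{\cA_2}(\cM,\cN)$. Hence the $\Hom$ groups of the categories $\Db(\cA_i)$ are finitely generated $\C^\hbar$-modules.

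In the commutative case we use the following consequence of Grothendieck duality.

\begin{prop}[{\cite[Prop.~5.9]{Huy}}]\label{prop:adj}
The functor $\Phi_\cP:\Db(\cO_2)\to\Db(\cO_1)$ has a right adjoint and a left adjoint. The left adjoint is $\cE\mapsto\Phi_{\cP^\vee[d]}(\omega\otimes\cE)$, where $d=\dim X_1$, $\omega$ is the canonical bundle of $X_1$, and $\cP^\vee$ is viewed on $X_2\times X_1$.
\end{prop}

\section{Fourier-Mukai functors and reduction modulo $\hbar$}\label{sec:proof}

We first compare the actions of a transform and of its reduction on morphisms. We then study quantizations of the tensor product by a line bundle, and end with the theorem.

\begin{Notation}
We fix $\cK\in\Db(\cA_{12^a})$ and set $\Phi=\Phi_\cK$ and $\Phi_0=\Phi_{\gr\cK}$. The letters $\cM,\cN$ denote objects of the categories $\Db(\cA_i)$, and $\cE,\cF$ objects of the categories $\Db(\cO_i)$.
\end{Notation}

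\subsection{Comparison of morphisms}

\begin{lemma}\label{lem:square}
There are isomorphisms $\alpha:\Phi\iota\to\iota\Phi_0$ and $\beta:\gr\Phi\to\Phi_0\gr$ and, for all $\cM$ and $\cE$ on $X_2$, a commutative square with bijective vertical arrows
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\Hom(\gr\cM,\cE)\ar[r]^-{\Phi_0}\ar[d]_-{\wr}&\Hom(\Phi_0\gr\cM,\Phi_0\cE)\ar[d]^-{\wr}\\
\Hom(\cM,\iota\cE)\ar[r]^-{\Phi}&\Hom(\Phi\cM,\Phi\iota\cE).
}}
\end{equation}
\end{lemma}

\begin{proof}
We obtain $\alpha$ by applying $\dR p_{1\ast}$ to the change of rings isomorphism $\cK\Lte_{\cA_2}\iota\cE\simeq\gr\cK\Lte_{\cO_2}\cE$. We define $\beta$ by adjunction:
\begin{equation}\label{eq:mate}
\iota(\beta_\cM)\circ\eta_{\Phi\cM}=\alpha_{\gr\cM}\circ\Phi(\eta_\cM).
\end{equation}
To see that $\beta_\cM$ is invertible, represent $\cK$ and $\cM$ by bounded flat complexes. Then $T=\cK\otimes_{\cA_2}\cM$ has no $\hbar$-torsion and $T/\hbar T=(\cK/\hbar\cK)\otimes_{\cO_2}(\cM/\hbar\cM)$. Let $G$ be the Godement resolution. Since $p_{1\ast}G$ is exact, $S=p_{1\ast}G(T)$ has no $\hbar$-torsion and $S/\hbar S=p_{1\ast}G(T/\hbar T)$. The right-hand side of \eqref{eq:mate} is the projection $S\to S/\hbar S$, so $\beta_\cM$ is represented by the identity of $S/\hbar S$.

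The vertical arrows are the bijections $f\mapsto\iota(f)\circ\eta_\cM$ and $g\mapsto\alpha_\cE^{-1}\circ\iota(g\circ\beta_\cM)\circ\eta_{\Phi\cM}$. The square commutes by \eqref{eq:mate} and the naturality of $\alpha$.
\end{proof}

The next two lemmas show that the morphisms occurring in \eqref{eq:square} are the only ones we have to consider.

\begin{lemma}\label{lem:yoneda}
A morphism $u$ of $\Db(\cO_i)$ is invertible as soon as $\Hom(\gr\cM,u)$ is bijective for every $\cM\in\Db(\cA_i)$.
\end{lemma}

\begin{proof}
By adjunction, $\Hom(\cM,\iota u)$ is bijective for every $\cM$. By Yoneda's lemma in $\Db(\cA_i)$, the morphism $\iota u$ is invertible. Since $\iota$ does not change cohomology sheaves, so is $u$.
\end{proof}

\begin{lemma}\label{lem:nakayama}
If the bottom arrow of \eqref{eq:square} is bijective for all $\cM$ and $\cE$, then $\Phi$ is fully faithful.
\end{lemma}

\begin{proof}
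The kernel $I$ and the cokernel $Q$ of $\Hom(\cM,\cN)\to\Hom(\Phi\cM,\Phi\cN)$ are finitely generated over $\C^\hbar$. By Nakayama's lemma, it is enough to show that $I=\hbar I$ and $Q=\hbar Q$. We use the triangle \eqref{eq:triangle} and its image under $\Phi$. The hypothesis applies to morphisms with target $\iota\gr\cN$ or $\iota\gr\cN[-1]$.

Let $f\in I$. Then $\Phi(\eta f)=0$, so $\eta f=0$ and $f=\hbar g$ for some $g$. As $\hbar\Phi(g)=0$, the morphism $\Phi(g)$ factors through $\Phi(\delta)$, hence equals $\Phi(\delta z)$ for some $z:\cM\to\iota\gr\cN[-1]$. Thus $f=\hbar(g-\delta z)\in\hbar I$. This holds for all $\cM$ and $\cN$, so $\Phi$ is faithful.

Let $f':\Phi\cM\to\Phi\cN$, and write $\Phi(\eta)f'=\Phi(w)$ with $w:\cM\to\iota\gr\cN$. Then $\Phi(\delta[1]w)=\Phi(\delta[1]\eta)f'=0$. By faithfulness $\delta[1]w=0$, so $w=\eta f$ for some $f:\cM\to\cN$. Now $\Phi(\eta)(f'-\Phi(f))=0$, so $f'-\Phi(f)$ is divisible by $\hbar$. Thus $Q=\hbar Q$.
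\end{proof}

\subsection{Kernels supported by the diagonal}

\begin{lemma}\label{lem:diag}
Let $\cL\in\Db(\cA_{11^a})$. If $\Phi_{\gr\cL}$ is isomorphic to the tensor product by a line bundle, then $\Phi_\cL$ is an autoequivalence of $\Db(\cA_1)$.
\end{lemma}

\begin{proof}
For a closed point $x$, the derived restriction of $\gr\cL$ to $X_1\times\{x\}$ is $\Phi_{\gr\cL}(\C_x)\simeq\C_x$, where $\C_x$ is the skyscraper sheaf. Hence $\gr\cL$ is supported by the diagonal, which we identify with $X_1$. Its direct image $\dR p_{1\ast}\gr\cL=\Phi_{\gr\cL}(\cO_1)$ is a line bundle. So $\gr\cL$ is concentrated in degree $0$ and is invertible as a left $\cO_1$-module. By Proposition \ref{prop:basic}(ii), $\cL$ too is supported by the diagonal and concentrated in degree $0$, and it is $\hbar$-complete without $\hbar$-torsion. We may thus regard $\cL$ as an $\cA_1$-bimodule on $X_1$, with $\Phi_\cL=\cL\Lte_{\cA_1}(\cdot)$.

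Let us work locally, so that $\cA_1$ is a sheaf of algebras and $\cL$ has a section $s$ lifting a left generator of $\cL/\hbar\cL$. A $\C^\hbar$-linear morphism between $\hbar$-complete sheaves without $\hbar$-torsion which is invertible modulo $\hbar$ is invertible modulo every $\hbar^n$, hence invertible. This applies to $\cA_1\to\cL$, $a\mapsto as$. The formula $sa=\theta(a)s$ therefore defines an endomorphism $\theta$ of the sheaf of $\C^\hbar$-algebras $\cA_1$.

The reduction $\theta_0$ of $\theta$ is the identity of $\cO_1$. Indeed, let $f$ be a function defined near a closed point $x$. For every scalar $c\neq f(x)$, the germ of $f-c$ at $x$ is a unit, hence so is that of $\theta_0(f)-c$. This forces $\theta_0(f)(x)=f(x)$. It follows that $\theta$ is an automorphism.

The adjoint functors $\cL\otimes_{\cA_1}(\cdot)$ and $\fHom_{\cA_1}(\cL,\cdot)$ are defined globally. Locally, $s$ identifies them with the twists of the module structure by $\theta^{-1}$ and by $\theta$, and identifies the unit and the counit with identity maps. So they are exact, preserve coherence and are quasi-inverse to each other.
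\end{proof}

\subsection{Full faithfulness and equivalences}

\begin{thm}[Petit]\label{thm:main}
Let $\cA_1$ and $\cA_2$ be DQ-algebroids on smooth complex projective varieties $X_1$ and $X_2$. For any $\cK\in\Db(\cA_{12^a})$, each of the two assertions below implies the other.
\begin{enumerate}[(i)]
\item $\Phi_\cK:\Db(\cA_2)\to\Db(\cA_1)$ is fully faithful (resp.\ an equivalence).
\item $\Phi_{\gr\cK}:\Db(\cO_2)\to\Db(\cO_1)$ is fully faithful (resp.\ an equivalence).
\end{enumerate}
\end{thm}

\begin{proof}
\begin{enumerate}
\item $(i)\Rightarrow(ii)$. Let $\Psi$ be the right adjoint of $\Phi_0$, with unit $u:\cE\to\Psi\Phi_0\cE$ and counit $v:\Phi_0\Psi\cF\to\cF$.

Suppose that $\Phi$ is fully faithful. The adjunction identifies $\Hom(\gr\cM,u)$ with the top arrow of \eqref{eq:square}, which is bijective because the bottom one is. By Lemma \ref{lem:yoneda}, $u$ is invertible for every $\cE$. So $\Phi_0$ is fully faithful.

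It follows that $\Hom(\Phi_0\cE,v)$ is bijective for every $\cE$, since its composite with $\Phi_0:\Hom(\cE,\Psi\cF)\to\Hom(\Phi_0\cE,\Phi_0\Psi\cF)$ is the adjunction bijection. If $\Phi$ is an equivalence, every $\cN\in\Db(\cA_1)$ is isomorphic to some $\Phi\cM$, and then $\gr\cN\simeq\Phi_0\gr\cM$. So $\Hom(\gr\cN,v)$ is bijective for every $\cN$. By Lemma \ref{lem:yoneda}, $v$ is invertible for every $\cF$, and $\Phi_0$ is an equivalence.

\item $(ii)\Rightarrow(i)$. If $\Phi_0$ is fully faithful, so is $\Phi$, by Lemmas \ref{lem:square} and \ref{lem:nakayama}.

Suppose that $\Phi_0$ is an equivalence. View $\cK'=\cK^\vee[d]$ as an object of $\Db(\cA_{21^a})$ and set $\cL=\cK\circ\cK'$. The left adjoint of $\Phi_0$ is a quasi-inverse, so Theorem \ref{thm:conv} and Proposition \ref{prop:adj} give
\begin{equation*}
\Phi_{\gr\cL}\simeq\Phi_0\circ\Phi_{(\gr\cK)^\vee[d]}\simeq\omega^{-1}\otimes(\cdot).
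\end{equation*}
By Lemma \ref{lem:diag}, $\Phi\circ\Phi_{\cK'}\simeq\Phi_\cL$ is an equivalence. Hence the fully faithful functor $\Phi$ is essentially surjective. \qedhere
\end{enumerate}
\end{proof}

\begin{Rem}\label{rem:analytic}
Projectivity entered only through Theorem \ref{thm:conv} and Proposition \ref{prop:adj}, for which properness is enough. The results of Section \ref{sec:recall} also hold for compact complex manifolds, provided the algebroids $\cA_i/\hbar\cA_i$ are identified with those of the $\cO_i$ (in the analytic case this is an assumption). Indeed, \cite{KS} is written in the analytic setting, and Proposition \ref{prop:adj} follows from the relative duality theorem of \cite{RRV}. The proof above therefore gives both implications of Theorem \ref{thm:main} for smooth proper varieties and for such manifolds. In the analytic case, $(ii)\Rightarrow(i)$ was noted in \cite[Rem.~3.17]{Pet}.
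\end{Rem}

\end{document}
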